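\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\begin{document}

\title{Coherent State Resolution of Quantum Hall Skyrmions:\\ The Classical Limit of All Zero Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical description of quantum Hall skyrmions near filling factors $\nu=1/(2n+1)$ holds for every zero energy state of the hard-core model, with errors that are uniform in the size of the system. For $N$ electrons and $K$ added flux quanta we construct an exact resolution of unity in terms of holomorphic spin textures, at arbitrary positions of the electrons. Its total weight is at most $(eN/K)^{3K}$ and is within a factor $2^{2K+1}$ of the smallest possible.

It follows that spin measurements on any zero mode agree with those on a random classical texture for all but an expected fraction $\sqrt{3\epsilon\ln(e/\epsilon)}$ of the electrons, where $\epsilon=K/N$. Earlier arguments treated individual coherent states in a saddle point approximation. Here the state is an arbitrary superposition and no approximation is made.

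We then show that nearby spins are aligned even in a global singlet, that the coarse grained spin density is close to a Belavin--Polyakov configuration, and that the lowest energy in a slowly varying Zeeman field is the classical one. The errors vanish as $\epsilon\to0$, also when the thermodynamic limit is taken first.
\end{abstract}
\maketitle

\section{Introduction}

When the Zeeman coupling is weak, charge enters a quantum Hall ferromagnet in the form of extended spin textures. Lee and Kane \cite{lk} and Sondhi et al.\ \cite{sondhi} identified these with the solitons of the non-linear sigma model (NLSM), whose minimisers are the rational maps of Belavin and Polyakov \cite{bp}. Knight shift measurements near $\nu=1$ support this picture \cite{barrett}.

A microscopic description was given by MacDonald, Fertig and Brey \cite{mfb}, who identified skyrmions with the zero energy states of a hard-core interaction. Kamilla, Wu and Jain \cite{kwj} found that such states reproduce the exact Coulomb energies of six electrons near $\nu=1/3$ to about $0.1\%$. Yang and Sondhi \cite{ys} and Ezawa \cite{ezawa} studied wavefunctions in which the Laughlin state is multiplied by one holomorphic spinor per electron. Pasquier \cite{pasquier} related the $\nu=1$ hard-core states to the solitons of the sigma model. Dou\c{c}ot, Kovrizhin and Moessner \cite{dkm} showed that holomorphic textures remain exact eigenstates in a quantisation of its energy functional.

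Dutta and Shankar \cite{ds} asked when the classical description becomes exact. They obtained these wavefunctions as gauge invariant coherent states and evaluated their overlaps by a saddle point approximation, for density fluctuations of small amplitude and long wavelength. They found that distinct textures become orthogonal under dilation, and concluded that large skyrmions are classical.

Orthogonality of coherent states does not control their superpositions. As a spinor $W$ ranges over slowly varying functions, its values at $N$ distinct points fill an open set. The corresponding product states therefore span the whole spin space, including states in which every electron forms a singlet with a neighbour. Zero modes of definite spin are superpositions, and their coefficients could a priori be large enough to amplify any exponentially small error. We know of no earlier result that excludes this at fractional filling. We answer the following questions:

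\noindent 1. Is there an exact resolution of unity in terms of classical textures, with controlled coefficients?

\noindent 2. Is \emph{every} zero mode classical when the skyrmions are large, and with what error?

\noindent 3. Does the answer survive the thermodynamic limit at a small density of skyrmions?

Section \ref{zm} describes the zero modes and the coherent states. Section \ref{ru} constructs the resolution of unity, which is the main new step. We adapt the interpolation on intersections of hyperplanes due to Chung and Yao \cite{cy} and average it over the hyperplanes. The outcome is akin to the weighted integral formulas of complex analysis \cite{ba}. It extends the de Finetti reduction of Christandl, K\"onig and Renner \cite{ckr}, which concerns uniform product states, to textures, where the spin state has no permutation symmetry. De Finetti theorems without symmetry are known \cite{bh}, but they approximate by unrestricted product states and do not single out holomorphic ones.

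The classical limit is derived in section \ref{cl}, and section \ref{conc} discusses its scope. Technical estimates are proved in the appendices.

\section{Zero Modes and Coherent States}
\label{zm}

In this section we fix the notation and describe the spin state of a zero mode at given positions of the electrons.

\subsection{The Hilbert Space}

We place $N$ electrons in the lowest Landau level on a sphere \cite{haldane} and set the magnetic length to one. With $m=2n+1$, the flux and the area are
\begin{equation}
N_\phi=m(N-1)+K,\qquad A=2\pi N_\phi .
\end{equation}
We assume $1\le K\le N/4$ and write
\begin{equation}
\bar\rho=N/A,\qquad \epsilon=K/N,\qquad \delta=\epsilon\ln(e/\epsilon).
\end{equation}
The spacing between skyrmions is of order $\epsilon^{-1/2}$. The letter $C$ denotes constants that depend only on $m$, and $|x-x'|$ is the geodesic distance.

A point $x$ is represented by a unit spinor $(u,v)$. The hard-core interaction is spin independent, with positive pseudopotentials $V_0,\dots,V_{m-1}$ and no others. Its zero modes are \cite{mfb}
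\begin{equation}
\label{zero}
\Psi=\prod_{i<j}(u_iv_j-v_iu_j)^m\;\Phi ,
\end{equation}
where $\Phi$ is homogeneous of degree $K$ in each $(u_i,v_i)$ and is symmetric under the simultaneous exchange of positions and spins.

\subsection{Coherent States}

Let ${\cal V}$ be the space of spinors $W=(W_\uparrow,W_\downarrow)$ whose components are homogeneous polynomials of degree $K$ in $(u,v)$. Its dimension is $d+1$, where
\begin{equation}
d=2K+1 .
\end{equation}
A non-zero $W$ defines the texture $\n_W=W^\dagger\boldsymbol\sigma W/W^\dagger W$, which extends smoothly over the common zeros of the two components. These textures are the Belavin--Polyakov configurations of degree at most $K$. Their topological charge density has modulus $|\nabla\n_W|^2/8\pi$, so
\begin{equation}
\label{bp}
\int|\nabla\n_W|^2\le 8\pi K .
\end{equation}

Fix distinct positions $X=(x_1,\dots,x_N)$. If $W$ vanishes at none of them, define the normalised product state
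\begin{equation}
|W\rangle=\bigotimes_{i=1}^N Z_i,\qquad Z_i=W(x_i)/|W(x_i)| .
\end{equation}
Let ${\cal H}_X\subset(\mathbb C^2)^{\otimes N}$ be the span of these states and let $P_X$ be the orthogonal projector onto it.

The factor $\Phi$ belongs to the $N$th symmetric power of ${\cal V}$, which is spanned by the powers $W^{\otimes N}$. Hence every zero mode satisfies
\begin{equation}
\label{inH}
\Psi(X)\in{\cal H}_X .
\end{equation}
This is the only property of $\Psi$ used until section \ref{sd}. The results up to that point therefore hold with any scalar wavefunction in place of the Laughlin factor.

\section{Resolution of Unity}
\label{ru}

In this section we resolve the identity on ${\cal H}_X$ into classical textures. Define
\begin{equation}
\label{gamma}
\Gamma=\sum_{k=0}^{d}2^k\binom Nk\le\Big(\frac{2eN}{d}\Big)^{d}\le\Big(\frac{eN}{K}\Big)^{3K},
\end{equation}
so that $\ln\Gamma\le3N\delta$.

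\noindent{\bf Result 1.} {\it For any distinct positions $X$ there are random spinors $W_S\in{\cal V}$ and covectors $\langle\widetilde W_S|$, labelled by the subsets $S\subset\{1,\dots,N\}$ with $|S|\le d$, such that
\begin{equation}
\label{rou}
\phi=\sum_S\E\Big[|W_S\rangle\langle\widetilde W_S|\phi\rangle\Big]\quad\text{for all }\phi\in{\cal H}_X,
\qquad \sum_S\E\,\|\widetilde W_S\|\le\Gamma .
\end{equation}
Consequently there is a probability measure $\mu_X$ on ${\cal V}$ with}
\begin{equation}
\label{dom}
P_X\le\Gamma^2\int|W\rangle\langle W|\,d\mu_X(W).
\end{equation}

The bound does not depend on where the electrons are. We first find a basis of ${\cal H}_X$ made of coherent states, together with its dual basis, and then average over the choices involved.

\subsection{A Basis of Textures}

For two spinors write $a\wedge b=a_1b_2-a_2b_1$. Choose independent, uniformly distributed unit spinors $\chi_1,\dots,\chi_N$. Independently of these, choose a Gaussian random basis $e_0,\dots,e_d$ of ${\cal V}$, and let $L_k$ be the span of $e_0,\dots,e_k$. Define the linear forms
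\begin{equation}
\xi_i(W)=\chi_i\wedge W(x_i),\qquad \eta_i(W)=\chi_i^\dagger W(x_i).
\end{equation}
Appendix \ref{gp} shows that the following holds with probability one.

\noindent{\it General position.} If $T\subset S$ and $|S|+|T|\le k+1\le d+1$, then the forms $\xi_i$ ($i\in S$) and $\eta_i$ ($i\in T$) are linearly independent on $L_k$.

For $|S|\le k\le d$ the space
\begin{equation}
E_{S,k}=\{W\in L_k:\ \xi_i(W)=0\text{ for all }i\in S\}
\end{equation}
then has dimension $k+1-|S|$. Let $W_S$ span the line $E_{S,|S|}$. Its spin at $x_i$ is along $\chi_i$ for $i\in S$. By general position, $\xi_j(W_S)\ne0$ for $j\notin S$ and $\eta_j(W_S)\neq0$ for $j\in S$. Thus $W_S$ vanishes at none of the $x_j$.

We claim that the states $|W_S\rangle$ span ${\cal H}_X$. Let $F$ be a linear functional that annihilates all of them, and put
\begin{equation}
g(W)=F\big(W(x_1)\otimes\dots\otimes W(x_N)\big).
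\end{equation}
This is a homogeneous polynomial of degree $N$ on ${\cal V}$. We show by induction on the dimension that it vanishes on every $E_{S,k}$. In dimension one this is the assumption. If the dimension is at least two, $g$ vanishes on the following hyperplanes of $E_{S,k}$:
\begin{enumerate}
\item $E_{S,k-1}$, by induction;
\item $E_{S\cup\{j\},k}$ for each $j\notin S$, by induction;
\item $\{\eta_j=0\}$ for each $j\in S$, because $W(x_j)=0$ there.
\end{enumerate}
These $N+1$ hyperplanes are distinct. Indeed $|S|+2\le k+1$, so general position makes any two of the forms defining those in items 2 and 3 independent on $E_{S,k}$. It also makes each of these forms non-zero on $E_{S,k-1}$. A homogeneous polynomial of degree $N$ that vanishes on $N+1$ distinct hyperplanes is zero. Since $E_{\emptyset,d}={\cal V}$, the claim follows.

Next we construct the dual basis. For $|S|=k$ define the multilinear forms
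\begin{equation}
D_S(z)=\det\big[e_a(x_i)\wedge z_i\big]_{i\in S,\;0\le a<k},\qquad
G_S(z)=D_S(z)\prod_{j\notin S}\chi_j\wedge z_j ,
\end{equation}
with $D_\emptyset=1$. We regard them as covectors on the spin space, with the Hilbert space norm. Determinants of this kind appear in multiple view geometry as Grassmann tensors \cite{hs}.

If $z_i=W(x_i)$ for a non-zero $W=\sum_{a<k}c_ae_a$, then $(c_a)$ is a null vector of the matrix and $D_S(z)=0$. Now let $S'\neq S$. If $S'$ contains some $j\notin S$, the factor $\chi_j\wedge z_j$ vanishes on $|W_{S'}\rangle$. Otherwise $S'$ is a proper subset of $S$, so $W_{S'}\in L_{k-1}$ and $D_S$ vanishes. In both cases $G_S(|W_{S'}\rangle)=0$.

On the other hand, $D_S(\chi)=\det[-\xi_i(e_a)]$ is non-zero by general position, so $G_S(|W_S\rangle)\ne0$. The states $|W_S\rangle$ are therefore a basis, and
\begin{equation}
\label{lag}
\phi=\sum_{|S|\le d}\frac{G_S(\phi)}{G_S(|W_S\rangle)}\;|W_S\rangle\qquad(\phi\in{\cal H}_X).
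\end{equation}
In particular $\dim{\cal H}_X=\sum_{k\le d}\binom Nk$. This count is a case of the known Hilbert function of multiview varieties \cite{li,ct}. What we need in addition is a bound on the coefficients.

\subsection{Averaging over the Basis}

The coefficients in (\ref{lag}) contain a product of almost $N$ ratios and can be exponentially large in $N$. Averaging removes this product.

For a uniform unit spinor $\chi$ and a fixed unit spinor $Z$, the variable $|\chi\wedge Z|^2$ is uniform on $[0,1]$. Hence
\begin{equation}
\label{av}
\E\,\frac1{|\chi\wedge Z|}=2,\qquad \E\,\frac{\chi\wedge z}{\chi\wedge Z}=Z^\dagger z .
\end{equation}
For the second identity, split $z$ into components along and orthogonal to $Z$. The orthogonal component contributes a term with a uniformly distributed phase, which averages to zero.

We also need an inequality for vectors $a,b$ in a Hilbert space, not both zero:
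\begin{equation}
\label{two}
\E\,\|\chi_\uparrow a+\chi_\downarrow b\|^{-1}\le2\,(\|a\|^2+\|b\|^2)^{-1/2}.
\end{equation}
By unitary invariance of $\chi$ we may take $a\perp b$. The left side is then
\[
\int_0^1\frac{ds}{\sqrt{s\|a\|^2+(1-s)\|b\|^2}}=\frac2{\|a\|+\|b\|},
\]
which proves (\ref{two}). The form $D_S$ does not depend on the $\chi_i$. Inserting these spinors into it one at a time and applying (\ref{two}) at each step gives
\begin{equation}
\label{w}
\E\,w_S\le2^{|S|},\qquad w_S\equiv\frac{\|D_S\|}{|D_S(\chi)|}.
\end{equation}

Consider now the term $S$ in (\ref{lag}), and let $Z_i$ be the unit spinors of $W_S$. Neither $W_S$ nor $D_S$ depends on the $\chi_j$ with $j\notin S$. By (\ref{av}) and (\ref{w}) the term is absolutely integrable, so we may average over these $\chi_j$ first. This replaces each ratio $(\chi_j\wedge z_j)/(\chi_j\wedge Z_j)$ by $Z_j^\dagger z_j$. We obtain the identity in (\ref{rou}) with
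\begin{equation}
\langle\widetilde W_S|=\frac{D_S}{D_S(Z)}\otimes\bigotimes_{j\notin S}Z_j^\dagger .
\end{equation}
For $i\in S$ the spinor $Z_i$ equals $\chi_i$ up to a phase. Thus $\|\widetilde W_S\|=w_S$, and summing (\ref{w}) over $S$ gives the bound in (\ref{rou}).

\subsection{Comparison with a Classical Mixture}

Let $\mu_X$ be the probability measure proportional to the measure $B\mapsto\sum_S\E[w_S\,1(W_S\in B)]$, and put ${\cal R}=\int|W\rangle\langle W|\,d\mu_X$. For $\phi\in{\cal H}_X$, equation (\ref{rou}) and the Cauchy--Schwarz inequality give
\begin{equation}
\|\phi\|^2\le\Gamma\,\|\phi\|\int|\langle\phi|W\rangle|\,d\mu_X
\le\Gamma\,\|\phi\|\,\langle\phi|{\cal R}|\phi\rangle^{1/2}.
\end{equation}
Since ${\cal R}$ is positive and has its range in ${\cal H}_X$, this is (\ref{dom}). Result 1 is proved.

Taking the trace shows that any identity of the form (\ref{rou}) has total weight at least $\dim{\cal H}_X$. Since $\Gamma\le2^d\dim{\cal H}_X$, our weight is optimal to within the factor $2^{2K+1}$.

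\section{The Classical Limit}
\label{cl}

We now apply (\ref{dom}) to an arbitrary normalised zero mode $\Psi$. The positions $X$ have the probability density $\|\Psi(X)\|^2$, and the spin state at $X$ is $\phi=\Psi(X)/\|\Psi(X)\|$. By (\ref{inH}) and (\ref{dom}), every positive operator $O$ on the spins satisfies
\begin{equation}
\label{transfer}
\langle\phi|O|\phi\rangle\le\Gamma^2\int\langle W|O|W\rangle\,d\mu_X(W).
\end{equation}
Interference can thus enhance a probability by at most the factor $e^{6N\delta}$.

\subsection{Spin Measurements}
\label{sm}

Measure the positions, and then measure each spin separately. The spin measurements may depend on $X$ and may be any positive operator valued measures with finitely many outcomes. Let $y=(y_1,\dots,y_N)$ be the record of outcomes.

\noindent{\bf Result 2.} {\it On the same probability space as $(X,y)$ one can construct a random $W\in{\cal V}$ and a second record $y'$ with the following properties. Given $X$ and $W$, the record $y'$ is distributed as the outcome of the same measurements on the product state $|W\rangle$. For every set $I$ of electrons determined by $X$ and $W$,}
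\begin{equation}
\label{ham}
\E\,\#\{i\in I:\ y_i\neq y_i'\}\le\sqrt{\E|I|\,\ln\Gamma}.
\end{equation}

To prove this, fix $X$. Let $p$ be the law of $y$, let $p_W=\prod_ip_{W,i}$ be the law of the outcomes in $|W\rangle$, and put $\bar p=\int p_W\,d\mu_X$. By (\ref{transfer}), $p\le\Gamma^2\bar p$. Give $(W,y)$ the joint law
\begin{equation}
\frac{p(y)}{\bar p(y)}\;p_W(y)\,d\mu_X(W),
\end{equation}
whose $y$ marginal is $p$. Its relative entropy with respect to $p_W(y)\,d\mu_X(W)$ is $\sum_yp\ln(p/\bar p)\le2\ln\Gamma$. If $q_W$ is the conditional law of $y$ given $W$, the chain rule for the relative entropy ${\cal D}$ gives
\begin{equation}
\label{ent}
\E\,{\cal D}(q_W\|p_W)\le2\ln\Gamma .
\end{equation}

We now use Marton's coupling \cite{marton}. Given $W$, draw the pairs $(y_i,y_i')$ in turn. At step $i$ use a maximal coupling of $q_W(\,\cdot\,|y_1,\dots,y_{i-1})$ and $p_{W,i}$. Then $y$ has the law $q_W$ and $y'$ has the law $p_W$.

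Let $\theta_i$ be the probability that $y_i\ne y_i'$, given $X$ and $W$. It is the mean total variation distance between the two laws coupled at step $i$. Pinsker's inequality and the chain rule give $2\sum_i\theta_i^2\le{\cal D}(q_W\|p_W)$. By (\ref{ent}), $\E\sum_i\theta_i^2\le\ln\Gamma$, and (\ref{ham}) follows from the Cauchy--Schwarz inequality.

Taking $I$ to be all the electrons, the expected fraction of disagreements is at most $\sqrt{3\delta}$, whatever the value of $N$. The result is also local. For a single skyrmion $\ln\Gamma\le3\ln(eN)$, so any region with many more than $\ln N$ electrons is already classical.

From now on we use the following measurement. For each electron choose one of the three axes $\mathbf e_a$ at random, measure $\sigma^a=\pm1$, and record $\y_i=\pm3\mathbf e_a$. A spin correlator of distinct electrons is then the mean of the corresponding product of components of the $\y_i$, and
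\begin{equation}
\E[\y_i'\,|\,X,W]=\n_W(x_i).
\end{equation}
Consider any $k$-spin correlator, averaged over $\ell$ disjoint $k$-tuples chosen as a function of $X$. By (\ref{ham}) it differs from its value in the classical mixture by at most $2\cdot3^k\sqrt{k\ln\Gamma/\ell}$. One mixture serves for all these observables.

\subsection{Local Ferromagnetism}

Let $\omega_r(x)$ be the supremum of $|\n_W(x')-\n_W(x)|$ over $|x'-x|\le r$. Appendix \ref{osc} shows that every $W$ satisfies
\begin{equation}
\label{oscb}
\int\omega_r^2\le32\pi Kr^2 .
\end{equation}

Choose, as a function of $X$, disjoint pairs $(i,j)$ with $|x_i-x_j|\le r$, where $r$ is at most the diameter of the sphere. Suppose that each disc of radius $r$ contains the first member of at most $b$ pairs. Let ${\cal N}$ be the number of these pairs that are in a singlet.

In the state $|W\rangle$ the pairs are independent, and $(i,j)$ is a singlet with probability $|\n_W(x_i)-\n_W(x_j)|^2/8$. This is at most $\omega_{2r}(x)^2/2$ for every $x$ within a distance $r$ of $x_i$. We average over that disc, whose area is at least $4r^2/\pi$, and sum over the pairs. By (\ref{oscb}) the probabilities add up to at most $CbK$. Hence $\langle W|e^{\cal N}|W\rangle\le e^{CbK}$, and (\ref{transfer}) gives
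\begin{equation}
\label{singlet}
\langle e^{\cal N}\rangle_\Psi\le\Gamma^2e^{CbK},\qquad
\langle{\cal N}\rangle_\Psi\le CK\big[\,b+\ln(e/\epsilon)\big].
\end{equation}
For a number of pairs of order $N$ and $b$ of order $r^2$, the singlet fraction is $O(\epsilon r^2+\delta)$. Every zero mode, including one of total spin zero, is therefore ferromagnetic at distances small compared with the spacing of the skyrmions.

\subsection{The Spin Density}
\label{sd}

To pass from the electrons to continuous fields we use the Laughlin factor. Let $h_t(x,x')$ be the kernel of $e^{t\nabla^2}$, and define the measured charge and spin densities at resolution $\sqrt t$ by
\begin{equation}
\rho_t(x)=\sum_ih_t(x,x_i),\qquad \mathbf s_t(x)=\frac1{\bar\rho}\sum_i\y_i\,h_t(x,x_i).
\end{equation}

\noindent{\bf Result 3.} {\it For every zero mode and $1\le t\le1/\epsilon$, the random texture of section \ref{sm} satisfies}
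\begin{equation}
\label{snap}
\E\,\frac1A\int|\mathbf s_t-\n_W|\le C\Big(\sqrt{\frac{\ln2t}{t}}+\sqrt{\epsilon t}\Big).
\end{equation}

The right side is small whenever the resolution lies well between the magnetic length and the spacing of the skyrmions. In that range a single measurement of the spin density returns, with high probability, a field close to a Belavin--Polyakov configuration.

The proof uses two estimates, in which $\|\cdot\|_2$ is the $L^2$ norm on the sphere. Appendix \ref{dens} shows that
\begin{equation}
\label{unif}
\E\,\|\rho_t-\bar\rho\|_2^2\le CN\,\frac{\ln2t}{t}\qquad(1\le t\le1/\epsilon).
\end{equation}
In particular $\E\|\rho_t\|_2^2\le CN$. Appendix \ref{osc} shows that, for all $X$ and $W$,
\begin{equation}
\label{J}
J_t\equiv\sum_i\int h_t(x,x_i)\,|\n_W(x_i)-\n_W(x)|\,dx\le C\,\|\rho_t\|_2\sqrt{Kt}.
\end{equation}

We split $\bar\rho\,(\mathbf s_t-\n_W)$ at the point $x$ as
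\begin{align}
&\sum_ih_t(x,x_i)(\y_i-\y_i')+\sum_ih_t(x,x_i)\big(\y_i'-\n_W(x_i)\big)\nonumber\\
&\quad+\sum_ih_t(x,x_i)\big(\n_W(x_i)-\n_W(x)\big)+\big(\rho_t(x)-\bar\rho\big)\n_W(x),
\end{align}
and bound the expected $L^1$ norm of each term, divided by $N$.

The first term contributes at most $6\sqrt{3\delta}$, by (\ref{ham}). Given $X$ and $W$, the second is a sum of independent terms of mean zero. Its expected squared $L^2$ norm is $8Nh_{2t}(x,x)\le CN/t$, so it contributes $C/\sqrt t$. The third contributes $C\sqrt{\epsilon t}$, by (\ref{J}). The fourth contributes $C\sqrt{(\ln2t)/t}$, by (\ref{unif}). Finally $\delta\le C\sqrt\epsilon\le C(\epsilon t+1/t)$, so the first contribution can be absorbed in the others. This proves (\ref{snap}).

\subsection{Energy in a Zeeman Field}

Let $\f$ be a vector field with $|\f|\le1$ and $|\nabla\f|\le\sqrt\epsilon$. It may thus vary on the scale of the skyrmions themselves. Define the quantum and classical observables
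\begin{equation}
\hat S(\f)=\frac1N\sum_i\f(x_i)\cdot\boldsymbol\sigma_i,\qquad
S_W(\f)=\frac1A\int\f\cdot\n_W .
\end{equation}

\noindent{\bf Result 4.} {\it For every zero mode, the random texture of section \ref{sm} satisfies, for all such $\f$,
\begin{equation}
\label{mean}
\big|\langle\hat S(\f)\rangle_\Psi-\E\,S_W(\f)\big|\le C\sqrt\delta .
\end{equation}
The lowest eigenvalue $E_0$ of $-N\hat S(\f)$, projected to the zero modes, satisfies}
\begin{equation}
\label{e0}
\Big|\frac{E_0}N+\sup_W S_W(\f)\Big|\le C\sqrt\delta .
\end{equation}

Appendix \ref{sums} shows that, in every zero mode,
\begin{equation}
\label{samp}
\E\,\sup_W\Big|\frac1N\sum_i\f(x_i)\cdot\n_W(x_i)-S_W(\f)\Big|\le C\sqrt\delta .
\end{equation}
The expectation of $\hat S(\f)$ is the mean of $N^{-1}\sum_i\f(x_i)\cdot\y_i$. By (\ref{ham}), replacing $\y_i$ with $\y_i'$ changes this mean by at most $6\sqrt{3\delta}$. The conditional mean of $\y_i'$ is $\n_W(x_i)$, so (\ref{samp}) gives (\ref{mean}), and with it the lower bound on $E_0$.

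For the upper bound take $\Phi=W^{\otimes N}$ in (\ref{zero}). The spin state is then $|W\rangle$ at almost every $X$. Applying (\ref{samp}) to this zero mode shows that $\langle\hat S(\f)\rangle\ge S_W(\f)-C\sqrt\delta$. This proves (\ref{e0}).

\section{Conclusion}
\label{conc}

The aim of this work was to extend the classical limit of Ref.~\cite{ds} from individual coherent states to the whole space of zero modes, and to prove it with explicit errors. At fixed positions of the electrons, that space has an exact resolution of unity in holomorphic textures, with weight $e^{O(K\ln(N/K))}$. This weight is too small for interference to alter the behaviour of more than a small fraction of the spins.

Every zero mode therefore behaves as a statistical mixture of classical skyrmion configurations. This holds for spin correlators, for the measured spin density and for the energy in a non-uniform Zeeman field. The small parameter is $K/N$, which is proportional to the squared ratio of the magnetic length to the skyrmion spacing. It can be sent to zero at fixed $K$, or after the thermodynamic limit.

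The results concern the quasihole side of $\nu=1/(2n+1)$, where zero modes exist, and observables built from positions and spins. They do not show that Coulomb eigenstates lie close to the zero modes. Nor do they resolve the charge density to the relative order $\epsilon$ at which Ref.~\cite{ds} relates it to the topological charge density.

\appendix

\section{General position}
\label{gp}

The forms $\xi_i$ and $\eta_i$ span the same space as the two components of $W(x_i)$. For $i\in T$ we may therefore replace them by these components. Let $j=|S|+|T|$. The determinant of the resulting $j$ forms on $e_0,\dots,e_{j-1}$ is a polynomial in the $e_a$ and in the $\chi_i$ with $i\in S\setminus T$, homogeneous in each $\chi_i$. It is enough to show that this polynomial is not identically zero.

Take half of these $\chi_i$, up to rounding, to point up and the others to point down. Each form then evaluates one component of $W$ at one point. Each component is evaluated at no more than $\lceil j/2\rceil\le K+1$ distinct points, and such evaluations are independent on polynomials of degree $K$. The forms are thus independent on ${\cal V}$, and a suitable choice of the $e_a$ makes the determinant non-zero. There are finitely many pairs $(S,T)$, so general position holds almost surely.

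\section{The oscillation of a texture}
\label{osc}

We use Dufresnoy's inequality \cite{hayman}. Let $F$ be meromorphic in the disc $|\zeta|<r$, and let its image, counted with multiplicity, cover a fraction $a<1$ of the Riemann sphere. Then
\begin{equation}
\frac{|F'(0)|^2}{(1+|F(0)|^2)^2}\le\frac{a}{r^2(1-a)} .
\end{equation}

Let $a(x)$ be the integral of $|\nabla\n_W|^2/8\pi$ over the disc of radius $2r$ about $x$. Suppose first that $a(x)\le1/2$, and let $|x'-x|\le r$. In the stereographic coordinate centred at $x'$, with unit scale there, the geodesic disc of radius $r$ contains $|\zeta|<r$. Applying the inequality to $F=W_\downarrow/W_\uparrow$ shows that every directional derivative of $\n_W$ at $x'$ has length at most $2\sqrt{2a(x)}/r$. Hence $\omega_r(x)^2\le8a(x)$.

If $a(x)>1/2$ the same bound holds, because $\omega_r\le2$. By (\ref{bp}), $\int a\le4\pi r^2K$, and (\ref{oscb}) follows.

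For (\ref{J}) we use the Li--Yau bounds \cite{ly}, valid on any complete surface of non-negative curvature. If $v(t)$ is the area of a disc of radius $\sqrt t$, then
\begin{equation}
\label{ly}
\frac{e^{-|x-x'|^2/3t}}{C\,v(t)}\le h_t(x,x')\le\frac{C\,e^{-|x-x'|^2/5t}}{v(t)} .
\end{equation}
On the sphere $v(2t)\le2v(t)$, and $v(t)\ge t$ for $t\le A$. Therefore $h_t(x,x')\le Ce^{-|x-x'|^2/30t}h_{2t}(x,x')$. Also $h_t(x,x)\le C/t$ for $t\le A$, which covers all the values of $t$ that we use. Define
\begin{equation}
M(x)=\sup_{x'}\,e^{-|x-x'|^2/30t}\,|\n_W(x')-\n_W(x)| .
\end{equation}
Then $M^2\le\sum_{j\ge1}e^{-(j-1)^2/15}\omega_{j\sqrt t}^2$, so $\|M\|_2^2\le CKt$ by (\ref{oscb}). Since $\|\rho_{2t}\|_2\le\|\rho_t\|_2$, we obtain
\begin{equation}
J_t\le C\int\rho_{2t}\,M\le C\,\|\rho_t\|_2\sqrt{Kt}.
\end{equation}

\section{The density}
\label{dens}

The estimate in this appendix is a form of the incompressibility of the Laughlin phase. Its mechanism, subharmonicity in one coordinate combined with isotropic averaging, comes from Lieb, Rougerie and Yngvason \cite{lry} and Thoma \cite{thoma}. We prove the version that we need.

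Fix $x_2,\dots,x_N$ and let $p(x)$ be the conditional density of $x_1$. In a stereographic coordinate $z$, the norm $\|\Phi\|^2$ is a sum of squared moduli of polynomials, divided by $(1+|z|^2)^K$. The logarithm of such a sum is subharmonic. Together with (\ref{zero}) this gives, in the sense of distributions,
\begin{equation}
\nabla^2\ln p\ge4\pi\Big(m\sum_{j\ge2}\delta_{x_j}-\frac{N_\phi}A\Big).
\end{equation}
Wherever $p(x)>0$ it follows that
\begin{equation}
\label{heat}
(e^{t\nabla^2}\ln p)(x)-\ln p(x)\ge4\pi\int_0^t\Big(m\sum_{j\ge2}h_s(x,x_j)-\frac{N_\phi}A\Big)ds .
\end{equation}
By Jensen's inequality, the mean of the left side with respect to $p$ is at most
\begin{equation}
\int p\,\ln\frac{e^{t\nabla^2}p}{p}\le\int\big(e^{t\nabla^2}p-p\big)=0 .
\end{equation}
We average (\ref{heat}) over all the positions, sum over the choice of the first electron, and use $N_\phi/(mA)\le\bar\rho(1+\epsilon)$. This gives
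\begin{equation}
\E\sum_{i\ne j}\int_0^th_s(x_i,x_j)\,ds\le N\bar\rho\,(1+\epsilon)\,t .
\end{equation}

The integrand is positive, so we may drop the range $s<1$. For $s\geq1$ we use
\begin{equation}
\|\rho_{s/2}-\bar\rho\|_2^2=\sum_{i,j}h_s(x_i,x_j)-N\bar\rho ,
\end{equation}
in which the diagonal terms add up to at most $CN/s$. Defining $Q_t=\int_1^t\|\rho_{s/2}-\bar\rho\|_2^2\,ds$, we obtain for $2\le t\le2/\epsilon$
\begin{equation}
\label{Q}
\E\,Q_t\le N\bar\rho\,(1+\epsilon t)+CN\ln t\le CN\ln t .
\end{equation}
The integrand of $Q_t$ decreases with $s$. Hence $(2t-1)\|\rho_t-\bar\rho\|_2^2\le Q_{2t}$, and (\ref{unif}) follows.

\section{Sums over the electrons}
\label{sums}

Put $g=\f\cdot\n_W$. By (\ref{bp}) and the assumptions on $\f$,
\begin{equation}
\label{gn}
\|\nabla g\|_2^2+\epsilon\|g\|_2^2\le CK .
\end{equation}
We write
\begin{equation}
\label{split}
\sum_ig(x_i)-\bar\rho\int g=\sum_i\big(g-e^{\nabla^2}g\big)(x_i)+\int(\rho_1-\bar\rho)\,g .
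\end{equation}

For the first term we use $|g(x_i)-g(x)|\le|\n_W(x_i)-\n_W(x)|+C\sqrt\epsilon\,|x_i-x|$. By (\ref{J}) and (\ref{ly}), its modulus is at most $C\|\rho_1\|_2\sqrt K+CN\sqrt\epsilon$.

For the second term, expand in an orthonormal basis of non-constant eigenfunctions of $-\nabla^2$, with eigenvalues $\lambda_\alpha$. Let $r_\alpha$ and $g_\alpha$ be the coefficients of $\sum_i\delta_{x_i}$ and of $g$. With $\tau=1/\epsilon$,
\begin{equation}
\int(\rho_1-\bar\rho)\,g=\sum_\alpha e^{-\lambda_\alpha}\bar r_\alpha g_\alpha,\qquad
Q_{1+\tau}=\sum_\alpha|r_\alpha|^2e^{-\lambda_\alpha}\,\frac{1-e^{-\tau\lambda_\alpha}}{\lambda_\alpha}.
\end{equation}
Since $\lambda/(1-e^{-\tau\lambda})\le\lambda+\epsilon$, the Cauchy--Schwarz inequality and (\ref{gn}) bound this term by $C\sqrt{KQ_{1+\tau}}$.

Both bounds are independent of $W$. By (\ref{unif}) and (\ref{Q}), their expectations are at most $CN\sqrt\epsilon$ and $CN\sqrt\delta$ respectively. Dividing (\ref{split}) by $N$ gives (\ref{samp}).

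\end{document}
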